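\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{exam}{Example}
\newtheorem*{rema}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Isom}{\operatorname{Isom}}

\title{Horofunctions and the Patterson construction\\ for groups with a contracting element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a group, not virtually cyclic, acting properly on a proper geodesic space with a contracting element.
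If the action is divergent, we prove that the Patterson construction converges, with no need to pass to a subsequence.
Together with a non-proper counterexample, this settles a question of Dang, Kapovich, Lyubich and Zhao about hyperbolic spaces.
We also classify the invariant Radon measures carried by radial horofunctions.
There are none in the convergent case, while in the divergent case the ergodic ones are parametrized by a compact space.
\end{abstract}

\noindent{\footnotesize\textbf{Primary MSC Classification:} 20F65, 20F67, 37A20, 37A40, 37D40.}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $G$ be a non-elementary discrete group of isometries of $\mathbf H^n$.
Its Patterson-Sullivan measures are built from the probability measures
\begin{equation}\label{eq:patterson}
\nu_s=\frac1{\cP(s)}\sum_{g\in G}e^{-sd(o,go)}\delta_{go},
\quad\text{where}\quad \cP(s)=\sum_{g\in G}e^{-sd(o,go)},
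\end{equation}
by letting $s$ decrease to the critical exponent $\omega$ of the series $\cP$ \cite{Pat,Sul}.
When $\cP(\omega)=\infty$, two uniqueness statements hold.
First, there is a single conformal probability measure of dimension $\omega$, so that $\nu_s$ converges.
Second, up to scaling there is a single $G$-invariant Radon measure carried by the horospheres based at radial limit points.

Invariant measures on horospheres have been studied in many settings, among which
\begin{itemize}
\item quotients that are compact or have finite volume, see Furstenberg \cite{Fur}, Bowen-Marcus \cite{BM} and Dani \cite{Dan};
\item CAT($-1$) spaces, see Burger \cite{Bur}, Roblin \cite{Rob} and Choi-Kim \cite{CK};
\item measured laminations, see Lindenstrauss-Mirzakhani \cite{LM} and Hamenst\"adt \cite{Ham} for the mapping class group, and Choi-Kim \cite{CK} for its subgroups;
\item Cayley graphs of hyperbolic groups, where L.~Bowen \cite{Bow10} found that integer-valued horofunctions carry finitely many ergodic measures.
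\end{itemize}

\subsection{Contracting elements}

A closed subset $Y$ of a geodesic space $X$ is \emph{contracting} if, for some $\alpha>0$, the nearest-point projection to $Y$ of any geodesic at distance at least $\alpha$ from $Y$ has diameter at most $\alpha$.
An isometry is \emph{contracting} if its orbits are contracting quasi-geodesics.
This covers loxodromic isometries of Gromov hyperbolic spaces, rank-one isometries of proper CAT(0) spaces, pseudo-Anosov classes acting on Teichm\"uller space, and loxodromic elements acting on a Cayley graph of a relatively hyperbolic group.

Coulon \cite{Cou22,Cou23} and Yang \cite{Yan22} developed Patterson-Sullivan theory for proper actions with a contracting element.
As in Coornaert's work on hyperbolic spaces \cite{Coo}, their uniqueness results are coarse.
One identifies horofunctions whose difference is bounded, and conformal measures are then unique up to a bounded density.
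Exact uniqueness is false.

\begin{exam}
Let $T$ be the Cayley tree of the free group $\mathbf F_2$ and $Y$ a compact geodesic space.
Let $\mathbf F_2$ act on the first factor of $X=T\times Y$, endowed with the $\ell^1$-metric.
Then $X$ is hyperbolic and the action is cocompact.
Each point of $Y$ yields a conformal measure, and each point of $Y\times\R/\Z$ yields an ergodic invariant Radon measure on horofunctions.
\end{exam}

Hence the classical reason for the convergence of $\nu_s$ is not available.
Dang, Kapovich, Lyubich and Zhao ask whether there is a geometric action on a geodesic hyperbolic space for which the limit, on the Gromov boundary, depends on the chosen sequence $s_n\to\omega$ \cite[Section~3.3]{DKLZ}.
They prove that every non-elementary hyperbolic group has at least one geometric action for which it does not.
Word metrics on hyperbolic groups can be studied with finite automata, see Calegari-Fujiwara \cite{CF}.
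To our knowledge the question was open even for the universal cover of an arbitrary closed Riemannian manifold with hyperbolic fundamental group.

As for invariant measures, the most general result that we know of for metric spaces is due to Choi and Kim \cite{CK}.
It requires \emph{squeezing} elements, along whose axes geodesics come arbitrarily close to each other, and these must have a non-arithmetic set of translation lengths.
Under these assumptions there is at most one measure, up to scaling.

\subsection{Main results}

Except in Corollary~\ref{cor:hyp}(2) and Section~\ref{sec:example}, we make the following standing assumptions:
\emph{$X$ is a proper geodesic metric space, and $G$ is a group which acts on $X$ properly by isometries, has a contracting element, and is not virtually cyclic.}
The action is \emph{divergent} if the critical exponent $\omega$ of $\cP$ is finite and $\cP(\omega)=\infty$.
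Otherwise we call it \emph{convergent}.

\paragraph{Horofunctions.}
The \emph{horocompactification} $\bar X$ is the closure of the set of functions $d(\cdot,z)$, $z\in X$, taken modulo constants, for the topology of uniform convergence on compact sets.
It is compact and metrizable, and contains $X$ as a dense open subset.
We put $\partial X=\bar X\setminus X$ and represent $c\in\bar X$ by the function vanishing at a base point $o$.
The space of \emph{horofunctions} is
\[
\cH=\{c+t : c\in\partial X,\ t\in\R\},
\]
on which $G$ acts by $gf=f\circ g^{-1}$.
A horofunction $f$ is \emph{radial} if there are $r\geq0$ and infinitely many $g\in G$ with $f(go)\leq f(o)-d(o,go)+r$.
For a cocompact action all horofunctions are radial.

Two points of $\partial X$ are \emph{equivalent} if their difference is bounded.
The oscillation $\|c-c'\|=\sup(c-c')-\inf(c-c')$ is a distance on each equivalence class $\xi$.
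We write $\cH_\xi$ for the set of horofunctions above $\xi$.

\paragraph{Convergence of the Patterson construction.}

\begin{theo}\label{thm:conv}
Suppose that the action is divergent.
For all $x,y\in X$, the probability measure proportional to $\sum_{g\in G}e^{-sd(x,gy)}\delta_{gy}$ converges weakly on $\bar X$ as $s$ decreases to $\omega$.
\end{theo}

In \cite{DKLZ} an action is called geometric if it is metrically proper and cobounded, which does not force the space to be proper.
This distinction decides the answer to their question.

\begin{coro}\label{cor:hyp}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item For any geometric action of a non-elementary hyperbolic group on a proper geodesic space, the measures \eqref{eq:patterson} converge to a measure on the Gromov boundary.
\item There is a geometric action of $\mathbf F_2$ on a non-proper geodesic hyperbolic space for which they do not converge.
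\end{enumerate}
\end{coro}

\paragraph{Classification of invariant measures.}
Let $\cM$ be the cone of $G$-invariant Radon measures on $\cH$ that are concentrated on radial horofunctions.
The next statement describes $\cM$ with no squeezing or non-arithmeticity assumption.

\begin{theo}\label{thm:class}\leavevmode
\begin{itemize}
\item \textbf{Convergent case.} The cone $\cM$ is reduced to $\{0\}$.
\item \textbf{Divergent case.} There exist
\begin{itemize}
\item a standard Borel space $\cB$ of equivalence classes, with an ergodic quasi-invariant probability measure $\bar\nu$,
\item a compact metric space $F$ and a closed cocompact subgroup $E$ of $\Isom(F)\times\R$,
\item a measurable family of homeomorphisms $\Psi_\xi\colon F\times\R\to\cH_\xi$, and a measurable function $\tau$ at bounded distance from $f\mapsto f(o)$, both defined above almost every $\xi\in\cB$,
\end{itemize}
with the following properties.
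\begin{enumerate}[label=(\arabic*)]
\item We have $\Psi_\xi(y,t)=\Psi_\xi(y,0)+t$, and $\Psi_\xi$ induces an isometry from $F$ onto $\xi$.
Moreover $\Psi_{g\xi}^{-1}\circ g\circ\Psi_\xi\in E$ for every $g\in G$.
\item The map
\[
\kappa\mapsto e^{\omega\tau}\int_{\cB}(\Psi_\xi)_*\kappa\,d\bar\nu(\xi)
\]
is a bijection from the cone of $E$-invariant Radon measures on $F\times\R$ onto $\cM$.
\end{enumerate}
In particular the ergodic elements of $\cM$, up to scaling, correspond to the points of the compact space $E\backslash(F\times\R)$.
\end{itemize}
\end{theo}

When the assumptions of Choi and Kim hold, this compact space is a point.
In the example above it is $Y\times\R/\Z$.
Corollary~\ref{cor:apps} derives from Theorem~\ref{thm:class} a description of all conformal measures on $\partial X$, together with analogues of two theorems of L.~Bowen on hyperbolic groups \cite{Bow10,Bow14}.

\subsection{Strategy}

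The contracting element is used to produce a \emph{gate}, that is a compact set $K$ through which all geodesics between two open subsets of $\bar X$ must pass.
On one side of the gate, a horofunction based on the other side is given by
\[
f(x)=\min_{y\in K}\{d(x,y)+f(y)\}.
\]
Formulas of this kind appear in the work of Coornaert-Papadopoulos \cite{CP}.
What matters to us is that the right-hand side is exact and is $1$-Lipschitz in $f|_K$.
Consequently an equivalence class lying beyond infinitely many gates is compact for the \emph{uniform} distance (Proposition~\ref{prop:chain}).
Thus almost all of $\partial X$ is a bundle of compact metric spaces, which $G$ permutes isometrically.

\paragraph{Invariant measures.}
We study an element of $\cM$ by inserting group elements far along the horofunctions.
This technique is due to Choi and Kim \cite{CK}, and Proposition~\ref{prop:rec} and Lemma~\ref{lem:unbounded} adapt their arguments.
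It goes back to the search for extra quasi-invariance in Aaronson-Nakada-Sarig-Solomyak \cite{ANSS} and Sarig \cite{Sar}.
Without squeezing, an insertion shifts a horofunction by an amount known only up to a bounded error, so we do not get quasi-invariance under a translation.
We show that this coarse information is enough to identify the measure class on the base of the bundle.
The compactness of the fibers then lets us apply Mackey's theory of cocycles.

\paragraph{A two-sided compactification.}
For Theorem~\ref{thm:conv} we record the whole function $(x,y)\mapsto d(x,gy)$ rather than the point $go$.
This yields a compact space with an action of $G\times G$.
Unlike $\bar X$, it carries a \emph{unique} conformal probability measure (Theorem~\ref{thm:unique}).
The proof uses the smallest ideal of a compact semigroup of min-plus kernels, a classical tool for random products, see for instance \cite{HM}.

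\section{Gates}

\paragraph{Notations and vocabulary.}
We write $|g|=d(o,go)$, and $\bar B(x,r)$ for closed balls in $X$.
The oscillation of a function $\phi$ on a set $Q$ is $\|\phi\|_Q=\sup_Q\phi-\inf_Q\phi$.
We omit $Q$ when it is the whole domain.
If $f\in\cH$ and $Y\subset\bar X$, then $f\in Y$ means $f-f(o)\in Y$.
The notation $a\asymp b$ means that $a/b$ is bounded away from $0$ and $\infty$.

A finite measure $\nu$ on $\bar X$ is \emph{conformal} if $d(g_*\nu)(c)=e^{-\omega c(go)}d\nu(c)$ for all $g\in G$.
In the divergent case, any accumulation point of \eqref{eq:patterson} as $s\to\omega$ is conformal.
We rely on the following result.

\begin{theo}[Coulon {\cite[Corollaries~4.25 and~5.19]{Cou22}}, Yang \cite{Yan22}]\label{thm:radial}
If the action is divergent, then every conformal measure on $\bar X$ is concentrated on the radial points of $\partial X$.
\end{theo}

In that case the \emph{lift} of $\nu$, given by $dm(c+t)=e^{\omega t}\,d\nu(c)\,dt$, belongs to $\cM$.

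\subsection{Construction of a gate}

\begin{defi}
A \emph{gate} is a triple $(A^-,K,A^+)$ of pairwise disjoint subsets of $\bar X$ such that
\begin{enumerate}[label=(G\arabic*)]
\item $A^-$ and $A^+$ are open, and $K$ is a closed ball of $X$ of positive radius centered at $o$;
\item every geodesic from a point of $X\cap A^-$ to a point of $X\cap A^+$ meets $K$;
\item there is $u\in G$ with $A^+\cup uA^-=\bar X$;
\item there is a finite set $\Phi\subset G$ with $\Phi A^-=\Phi A^+=\bar X$.
\end{enumerate}
\end{defi}

Our main results do not depend on the base point, so we are free to choose it.

\begin{prop}
For a suitable base point $o$, there exists a gate.
\end{prop}

\begin{proof}
Let $h$ be a contracting element and $\gamma\colon\R\to X$ a geodesic at finite Hausdorff distance from its orbits, oriented in the direction of $h$.
Put $o=\gamma(0)$.
For $x\in X$ choose $p(x)\in\R$ such that $\gamma(p(x))$ is a nearest point to $x$ on $\gamma$.
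By the standard properties of contracting elements, see \cite[Section~2]{Cou23} and \cite[Section~2]{Yan19}, there are $C>0$, a sequence $\ell_k\to+\infty$ and $v\in G$ such that
\begin{enumerate}[label=(\alph*)]
\item if $p(x)\leq t\leq p(x')$ and $p(x')-p(x)>C$, then every geodesic from $x$ to $x'$ meets $\bar B(\gamma(t),C)$;
\item $d(x,\gamma(t))$ differs from $d(x,\gamma)+|t-p(x)|$ by at most $C$;
\item $|p(h^kx)-p(x)-\ell_k|\leq C$;
\item $p$ is bounded on $v\gamma$.
\end{enumerate}
For (d) one takes $v$ outside the maximal virtually cyclic subgroup containing $h$.

If $T_0$ is large, no point $x$ satisfies both $|p(x)|>T_0$ and $|p(v^{-1}x)|>T_0$.
Indeed, by (a), a geodesic from $o$ to such a point passes $C$-close to one of $\gamma(\pm T_0)$ and to one of $v\gamma(\pm T_0)$.
The distances from $o$ to these two points are within $|v|$ of $T_0$.
Hence the two points are at most $4C+|v|$ apart, which contradicts (b) and (d) for large $T_0$.

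Take $T>T_0+2C$ and $L=T+3C$.
Consider the continuous function
\[
\rho(c)=\tfrac12\left[c(\gamma(-L))-c(\gamma(L))\right]
\]
on $\bar X$.
For $x\in X$ we have $|\rho(x)|\leq d(o,x)$.
By (b), $\rho(x)$ is $C$-close to the truncation of $p(x)$ to $[-L,L]$.
Set $A^-=\{\rho<-T\}$, $A^+=\{\rho>T\}$ and $K=\bar B(o,C)$.
These sets are disjoint and satisfy (G1), while (G2) follows from (a).

A point $c\notin A^-$ is a limit of points $x\in X$ with $p(x)>-L$.
If $\ell_k\geq2L+C$, then (c) gives $\rho(h^kc)\geq L-C>T$.
Thus (G3) holds with $u=h^k$.

By the choice of $T_0$, the open sets $A^-\cap vA^-$ and $A^+\cap vA^+$ miss $X$, so they are empty.
With (G3) this gives $\bar X=u^{-1}A^+\cup vu^{-1}A^+=uA^-\cup vuA^-$, whence (G4).
\end{proof}

We fix a gate, together with $u$ and $\Phi$, and put
\[
\Delta=2\operatorname{diam}K,\qquad R_0=2\Delta+|u|.
\]
We write $g\prec g'$ if $gA^+\cup g'A^-=\bar X$.
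In that case
\[
g'A^+\cup g'K\subset\bar X\setminus g'A^-\subset gA^+
\quad\text{and}\quad
gA^-\cup gK\subset g'A^-.
\]
Therefore $\prec$ is a left-invariant strict partial order, and $\Sigma=\{g\in G:1\prec g\}$ is a semigroup containing $u$.

\begin{rema}
The \emph{reversed gate} $(A^+,K,A^-)$ is also a gate, with $u^{-1}$ in place of $u$ and the opposite order.
All the results below apply to it.
\end{rema}

\subsection{Crossing a gate}

\begin{lemm}\label{lem:min}
Let $g\in G$, $c,c'\in gA^+$ and $x\in X\cap gA^-$. Then
\[
c(x)=\min_{y\in gK}\{d(x,y)+c(y)\}.
\]
Consequently
\begin{enumerate}[label=(\arabic*)]
\item $|c(x)-c(go)-d(x,go)|\leq\Delta$;
\item $\min_{gK}(c-c')\leq c(x)-c'(x)\leq\max_{gK}(c-c')$, so that
\[
\|c-c'\|_{X\cap gA^-}\leq\|c-c'\|_{gK}\leq\Delta.
\]
\end{enumerate}
\end{lemm}

\begin{proof}
When $c$ is a point of $X$, the formula follows from (G2).
It extends to the open set $gA^+$ by continuity.
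The two consequences hold because $c$ and $c'$ are $1$-Lipschitz.
\end{proof}

\begin{lemm}\label{lem:sep}
Let $c\in gA^+$, $c'\in gA^-$ and $R\geq\Delta$.
If $c$ is not a point of $\bar B(go,R)$, then $\|c-c'\|_{\bar B(go,R)}\geq2R-\Delta$.
\end{lemm}

\begin{proof}
By continuity we may assume that $c$ and $c'$ are points $z$ and $z'$ of $X$.
A geodesic from $z'$ to $z$ meets $gK$ at some point $y$.
Let $x$ be the point at distance $R-\Delta/2$ after $y$ on this geodesic.
Both points lie in $\bar B(go,R)$, and $d(\cdot,z')-d(\cdot,z)$ increases by $2R-\Delta$ from $y$ to $x$.
\end{proof}

\begin{lemm}\label{lem:nest}
Let $g,g'\in G$.
\begin{enumerate}[label=(\arabic*)]
\item If $o\in gu^{-1}A^-$, then $\bar B(o,|g|-R_0)\subset gA^-$.
\item If $\bar B(go,R_0)\subset g'A^-$ and $g'A^+$ meets $guA^+$, then $g'A^+\subset gA^+$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) A point $x\in X\setminus gA^-$ lies in $gu^{-1}A^+$.
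Thus a geodesic from $o$ to $x$ meets $gu^{-1}K$, and $d(o,x)>|g|-R_0$.

(2) Let $c\in g'A^+\cap guA^+$, and suppose that $c'\in g'A^+\setminus gA^+$.
Then $c'\in guA^-$.
The ball $Q=\bar B(guo,2\Delta)$ lies in $g'A^-$, so it does not contain $c$.
Lemma~\ref{lem:sep} gives $\|c-c'\|_Q\geq3\Delta$, whereas Lemma~\ref{lem:min} gives $\|c-c'\|_Q\leq\Delta$.
\end{proof}

\begin{lemm}\label{lem:count}
For every $r\geq0$ there is $N(r)$ such that, for all $c\in\bar X$ and $t\in\R$, at most $N(r)$ elements $g\in G$ satisfy $o\in gA^-$, $c\in gA^+$ and $t\leq|g|\leq t+r$.
\end{lemm}

\begin{proof}
There are finitely many such elements, so some $z\in X$ lies in all the corresponding open sets $gA^+$.
A geodesic from $o$ to $z$ meets each $gK$ at a time in $[t-\Delta,t+r+\Delta]$.
Hence the points $go$ form a set of diameter at most $r+3\Delta$, and we conclude by properness.
\end{proof}

\section{The Myrberg limit set}

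\subsection{Compactness of equivalence classes}

A \emph{chain} is a sequence $g_0\prec g_1\prec\cdots$ in $G$.
Its \emph{limit} is the set $\bigcap_ng_nA^+$.
Chains play a role similar to the admissible sequences of \cite{Cou23}.

\begin{prop}\label{prop:chain}
Let $(g_n)$ be a chain with limit $\xi$.
\begin{enumerate}[label=(\arabic*)]
\item Every compact subset of $X$ lies in $g_nA^-$ for large $n$.
\item The set $\xi$ is a non-empty closed subset of $\partial X$. Every open set containing it contains $\bar X\setminus g_nA^-$ for large $n$.
\item Let $c\in\xi$ and $c'\in\bar X$. Then $\|c-c'\|\leq\Delta$ if $c'\in\xi$, and $\|c-c'\|=\infty$ otherwise. In particular $\xi$ is an equivalence class.
\item The set $\xi$ is compact for the distance $\|c-c'\|$, which therefore induces on $\xi$ the topology of $\bar X$.
\end{enumerate}
\end{prop}

\begin{proof}
The open sets $g_nA^-$ increase with $n$.
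If $x\in X$ lies in none of them, then it lies in every $g_nA^+$.
A geodesic from $g_0o$ to $x$ then meets $g_nK$ for all $n\geq1$.
As the $g_n$ are distinct, this contradicts properness, and (1) follows.

The set $\xi$ is also the decreasing intersection of the non-empty compact sets $\bar X\setminus g_nA^-$, which gives (2).
If $c,c'\in\xi$, then $\|c-c'\|\leq\Delta$ by (1) and Lemma~\ref{lem:min}.
If $c'\notin\xi$, then $c'\in g_nA^-$ for some $n$, and Lemma~\ref{lem:sep} applies for all large $R$.
This proves (3).

Let $\epsilon>0$.
By the Arzel\`a-Ascoli theorem there is a bound $M$ on the number of $1$-Lipschitz functions on $K$ that are pairwise more than $\epsilon$ apart for $\|\cdot\|_K$.
Consider finitely many points of $\xi$ that are pairwise more than $\epsilon$ apart.
They are so on some compact subset of $X$.
By (1) and Lemma~\ref{lem:min}(2), they are so on $g_nK$ for large $n$.
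Hence there are at most $M$ of them, and $\xi$ is totally bounded.
It is complete because it is closed in $\bar X$.
\end{proof}

The next definition is a variant of the Myrberg limit set of Yang \cite{Yan22}.

\begin{defi}
The \emph{Myrberg limit set} $\Lambda$ consists of the points $c\in\partial X$ with the following property: for every $w\in\Sigma$ and every compact set $Q\subset X$, there is $g\in G$ such that $Q\subset gA^-$ and $c\in gwA^+$.
\end{defi}

It is a $G$-invariant Borel set.

\begin{lemm}\label{lem:myr}
Let $c\in\Lambda$.
Its class $\xi$ is the limit of a chain and is contained in $\Lambda$.
Moreover, if $\xi\subset gA^+$ and $w\in\Sigma$, then there is $g'\succ g$ with $\xi\subset g'wA^+$.
\end{lemm}

\begin{proof}
Fix $w\in\Sigma$.
Choose inductively $a_n\in G$ with $c\in a_nuwuA^+$ and $\bar B(a_{n-1}uwo,R_0)\subset a_nA^-$.
Lemma~\ref{lem:nest}(2) gives $a_nA^+\subset a_{n-1}uwA^+$, hence $a_{n-1}uw\prec a_nu$.
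Thus $g_{2n}=a_nu$ and $g_{2n+1}=g_{2n}w$ form a chain whose limit contains $c$.
Since $w$ is arbitrary, all the assertions follow from Proposition~\ref{prop:chain}.
\end{proof}

Let $\cB$ be the set of classes contained in $\Lambda$, and $\pi\colon\Lambda\to\cB$ the quotient map.
We view $\cB$ inside the compact metrizable space of closed subsets of $\bar X$.
We have $\pi(c)=\{c':\|c-c'\|\leq\Delta\}$, and this inequality defines a closed subset of $\bar X^2$.
So $\pi$ is Borel.
If $\sigma$ is a Borel choice of a point in each non-empty closed set \cite[Theorem~12.13]{Kec}, then
\[
\cB=\{\xi:\sigma(\xi)\in\Lambda,\ \pi(\sigma(\xi))=\xi\}.
\]
Hence $\cB$ is a standard Borel space (compare \cite[Section~5]{Cou23}).
We also write $\pi(f)$ for the class of a horofunction $f\in\Lambda$.

\subsection{A covering lemma}

\begin{lemm}\label{lem:cover}
There is $N$ such that, for every $n\geq0$, one can find $\cF_n\subset G$ with the following properties.
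\begin{enumerate}[label=(\arabic*)]
\item $\bar B(o,n)\subset gA^-$ for all $g\in\cF_n$.
\item The sets $gA^+$, $g\in\cF_n$, cover $\Lambda$.
\item Each point of $\bar X$ lies in at most $N$ of the sets $guA^+$, $g\in\cF_n$.
\end{enumerate}
\end{lemm}

\begin{proof}
List the elements $g$ with $\bar B(o,n)\subset gu^{-1}A^-$ by non-decreasing $|g|$.
They satisfy (1), and the sets $gA^+$ cover $\Lambda$ by the definition of $\Lambda$ with $w=u$.
Put $g$ in $\cF_n$ unless $gA^+$ is contained in $g'A^+$ for an element $g'$ selected earlier.
Then (2) holds.

Let $g,g'\in\cF_n$ be such that $guA^+$ meets $g'uA^+$.
If $|g'|\geq|g|+2R_0$, then Lemma~\ref{lem:nest} gives first $\bar B(go,R_0)\subset g'A^-$ and then $g'A^+\subset gA^+$.
This contradicts the selection of $g'$.
So $|g|$ and $|g'|$ differ by less than $2R_0$, and (3) follows from Lemma~\ref{lem:count}.
\end{proof}

\begin{defi}
A finite measure $\lambda$ on $\Lambda$ has \emph{dimension} $\delta\in\R$ if there is $C>0$ such that, whenever $o\in gA^-$,
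\[
\lambda(gA^+)\leq Ce^{-\delta|g|}\quad\text{and}\quad\lambda(guA^+)\geq C^{-1}e^{-\delta|g|}.
\]
\end{defi}

\begin{lemm}\label{lem:dim}
Suppose that a measure $\lambda$ of dimension $\delta$ exists.
Then $\delta=\omega$ and the action is divergent.
If $\lambda'$ is another such measure, then $\pi_*\lambda$ and $\pi_*\lambda'$ are equivalent.
\end{lemm}

\begin{proof}
The measure $\lambda$ is non-zero, since $o\in uA^-$.
Each point of $\Lambda$ lies in $gA^+$ for infinitely many $g$ with $o\in gA^-$.
The Borel-Cantelli lemma gives $\cP(\delta)=\infty$.

By the lower bound and Lemma~\ref{lem:count}, the number of $g$ with $o\in gA^-$ and $t\leq|g|\leq t+1$ is $O(e^{\delta t})$.
By (G4), for every $g\in G$ there is $a\in\Phi$ with $o\in gaA^-$.
Hence $\cP(s)<\infty$ for $s>\delta$, which proves the first assertion.

Let $Y\subset\Lambda$ be compact.
Let $Y_n$ be the closed set of all $c'\in\bar X$ such that $\|c-c'\|_{\bar B(o,n)}\leq\Delta$ for some $c\in Y$.
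If $g\in\cF_n$ and $gA^+$ meets $Y$, then $guA^+\subset Y_n$ by Lemma~\ref{lem:min}.
Summing over these $g$ we get $\lambda(Y)\leq C^2N\lambda'(Y_n)$.
By compactness of $Y$, the sets $Y_n$ decrease to $\pi^{-1}(\pi(Y))$.
Inner regularity now gives $\pi_*\lambda\leq C^2N\pi_*\lambda'$, and we conclude by symmetry.
\end{proof}

\section{Invariant measures on the space of horofunctions}

\subsection{From radial points to Myrberg points}

\begin{prop}\label{prop:rec}
If $m\in\cM$, then $m$-almost every horofunction belongs to $\Lambda$.
\end{prop}

\begin{proof}
Fix $w\in\Sigma$ and an integer $r\geq0$, and put $Q=\bar B(o,r)$.
Let $Y$ be the set of $f\in\cH$ with $|f(o)|\leq r$ for which no $g\in G$ satisfies both $Q\subset gA^-$ and $f\in gwA^+$.
Let
\[
Y_g=\{f\in Y: f(go)\leq2r-|g|\}.
\]
A radial horofunction outside $\Lambda$ lies in infinitely many $Y_g$, for suitable $w$ and $r$.
By the Borel-Cantelli lemma it is enough to prove that $\sum_gm(Y_g)<\infty$.
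Below, the constants in $O(1)$ depend only on $w$, $r$ and the gate.

Given $g\in G$ and $f\in Y_g$, let $a$ and $b$ be the first elements of $\Phi$, for some fixed order, such that $o\in gaA^-$ and $f\in gbA^+$.
Put
\[
k=ga\,u^2w\,b^{-1}g^{-1},\qquad f'=kf,\qquad y=kgo.
\]
Then $f'\in gau^2wA^+\subset gaA^+$.
Moreover $d(y,go)=O(1)$ and $f'(y)=f(go)=-|g|+O(1)$.
Lemma~\ref{lem:min}(1), applied to $ga$, gives $f'(o)=O(1)$.
So the map $(g,f)\mapsto f'$ takes its values in a compact subset of $\cH$.
It is given piecewise by elements of $G$, and $m$ is invariant and Radon.
Hence it suffices to show that its fibers have bounded cardinality.

Suppose that $f'$ is also the image of $(g_1,f_1)$, and put $t=g_1a_1$, with $a_1$ chosen as above.
Then $o\in tA^-$, $f'\in tu^2wA^+$ and $f'(to)=-|g_1|+O(1)$.
Assume that $|g_1|-|g|$ is large.
By Lemma~\ref{lem:nest}(1) we have $y\in tuA^-$.

We claim that $kQ\subset tu^2A^-$.
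Otherwise some $q\in kQ$ lies in $tuA^+$, and a geodesic from $q$ to $y$ meets $tuK$ at a point $z$.
Then
\[
-|g_1|+O(1)=f'(z)\geq f'(q)-d(q,y)=f(k^{-1}q)-d(k^{-1}q,go)\geq-|g|-3r,
\]
which is impossible.
This proves the claim.
It follows that $Q\subset k^{-1}tu^2A^-$ and $f\in k^{-1}tu^2wA^+$, contrary to $f\in Y$.

Thus $|g|$ is determined by $f'$ up to $O(1)$.
By Lemma~\ref{lem:count} there are boundedly many possibilities for $ga$, hence for $(g,a,b)$.
These determine $f=k^{-1}f'$.
\end{proof}

\begin{coro}\label{cor:conf}
Suppose that the action is divergent.
Every conformal probability measure $\nu$ is concentrated on $\Lambda$ and has dimension $\omega$.
The class of $\pi_*\nu$ is ergodic and does not depend on $\nu$.
\end{coro}

\begin{proof}
Apply Proposition~\ref{prop:rec} to the lift of $\nu$ to get $\nu(\Lambda)=1$.
If $o\in gA^-$ and $Y\subset A^+$ is Borel, then conformality and Lemma~\ref{lem:min}(1) show that $\nu(gY)$ and $e^{-\omega|g|}\nu(Y)$ agree up to a factor $e^{\omega\Delta}$.
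Moreover $\nu(uA^+)>0$ by (G4).
So $\nu$ has dimension $\omega$, and Lemma~\ref{lem:dim} gives the uniqueness of the class.
Ergodicity follows, because the restriction of $\nu$ to an invariant set is again conformal.
\end{proof}

\subsection{Projection to the space of classes}\label{sec:proj}

Let $m\in\cM$ be non-zero and ergodic.
Disintegrate $m$ over a probability measure on $\cB$ with the same null sets as $\pi_*m$.
The conditional measures $m_\xi$ are non-zero Radon measures on $\cH_\xi$, and $g_*m_\xi$ is almost surely proportional to $m_{g\xi}$.

For $f,f'\in\cH_\xi$ put $\theta(f',f)=\sup(f'-f)$.
This quantity is $G$-invariant and is within $\Delta$ of every value of $f'-f$.
Let $W_f$ be the image of $m_\xi$ under $\theta(\cdot,f)$.
It is a Radon measure on $\R$, and its class up to scaling is an invariant function of $f$.
By ergodicity there is a measure $W$ to which almost every $W_f$ is proportional.
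We call such an $f$ \emph{typical}.
Almost every $f$ lies in the support of $m_{\pi(f)}$, so Proposition~\ref{prop:chain}(4) shows that $0$ lies in the support of $W$.

\begin{lemm}\label{lem:unbounded}
The support of $W$ is not bounded above.
\end{lemm}

\begin{proof}
Let $Y$ be a compact set of typical horofunctions with $m(Y)>0$.
Fix $k\geq1$ and put $\ell=|u^k|$.
For $g\in\cF_n$ and $f\in Y\cap gA^+$, the horofunction $f'=gu^kg^{-1}f$ lies in $guA^+$.
As $gu^{-k}o\in gA^-$, Lemma~\ref{lem:min}(1) shows that $f'(go)=f(gu^{-k}o)$ is within $\Delta$ of $f(go)+\ell$.
Therefore
\begin{equation}\label{eq:shift}
|f'-f-\ell|\leq2\Delta
\end{equation}
on $gK$, and hence on $\bar B(o,n)$ by Lemma~\ref{lem:min}(2).

Let $Y_n$ be the compact set of all $f'\in\cH$ that satisfy \eqref{eq:shift} on $\bar B(o,n)$ for some $f\in Y$.
Lemma~\ref{lem:cover} and the invariance of $m$ give $m(Y_n)\geq m(Y)/N$.
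So the decreasing intersection $Y_\infty$ of these sets has positive measure.
By compactness of $Y$, each of its points satisfies \eqref{eq:shift} on all of $X$ for some $f\in Y$.

Choose $\xi$ with $m_\xi(Y_\infty)>0$.
The set $Y\cap\cH_\xi$ is separable for the uniform distance.
So it contains some $f$ such that the condition $\sup|f'-f-\ell|\leq3\Delta$ defines a set of positive $m_\xi$-measure.
Hence $W$ gives positive mass to $[\ell-3\Delta,\ell+3\Delta]$.
Finally $\ell\to\infty$ as $k\to\infty$, since the elements $u^k$ are distinct.
\end{proof}

\begin{lemm}\label{lem:exp}
There are $\delta\in\R$ and $R>0$ such that, for every fixed $r\geq R$, we have $W([s-r,s+r])\asymp e^{\delta s}$ uniformly in $s\in\R$.
\end{lemm}

\begin{proof}
Fix $\xi$ and a typical $f\in\cH_\xi$ such that $m_\xi$-almost every $f'$ is typical.
For all $f',f''\in\cH_\xi$, the number $\theta(f'',f)$ is within $\Delta$ of $\theta(f'',f')+\theta(f',f)$.
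Compare $W_f$ with $W_{f'}$, and put $t=\theta(f',f)$.
We find that for every $t$ in a dense subset $T$ of the support of $W$, there is $\chi(t)>0$ such that
\begin{equation}\label{eq:W}
W(t+I)\leq\chi(t)W(I')\quad\text{and}\quad\chi(t)W(I)\leq W(t+I')
\end{equation}
for every interval $I$.
Here $I'$ is the closed $\Delta$-neighborhood of $I$.

In particular, if $s$ is in the support of $W$, then $s+t$ and $s-t$ are within $\Delta$ of this support.
By Lemma~\ref{lem:unbounded} we can take $t>2\Delta$.
Hence there is $R_1$ such that every real number $s$ is within $R_1$ of some $t_s\in T$.

Put $R=R_1+\Delta+1$ and $\psi(s)=W([s-R,s+R])$.
For $r\geq R$, the inequalities \eqref{eq:W} give
\[
\chi(t_s)W([-1,1])\leq\psi(s)\leq W([s-r,s+r])\leq\chi(t_s)W([-r-R,r+R]).
\]
So $W([s-r,s+r])\asymp\psi(s)\asymp\chi(t_s)$.
They also give
\begin{align*}
\psi(s+s')&\leq\chi(t_s)W([s'-2R,s'+2R]),\\
\chi(t_s)\psi(s')&\leq W([s+s'-2R,s+s'+2R]).
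\end{align*}
Thus $\ln\psi$ is additive up to a bounded error.
It is locally bounded above, hence locally bounded.
Such a function is at bounded distance from a linear one.
\end{proof}

\begin{prop}\label{prop:base}
Suppose that $\cM\neq\{0\}$.
Then the action is divergent.
Moreover, for every non-zero $m\in\cM$ and every conformal probability measure $\nu$, the measures $\pi_*m$ and $\pi_*\nu$ have the same null sets.
\end{prop}

\begin{proof}
Some positive continuous function is $m$-integrable, so almost all ergodic components of $m$ are Radon measures and belong to $\cM$ (see \cite{GS} for the ergodic decomposition).
We may therefore assume that $m$ is ergodic.

Put $a(\xi)=m_\xi\{|f(o)|\leq R+\Delta\}$.
By Lemma~\ref{lem:exp} we have $a(\xi)>0$ and, for each $r\geq R+\Delta$,
\[
m_\xi\{f:|f(o)-s|\leq r\}\asymp a(\xi)e^{\delta s},
\]
uniformly in $s$ and in almost every $\xi$.
The function $a$ is integrable because $m$ is Radon.

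Let $\lambda$ be the image in $\Lambda$ of the restriction of $m$ to $\{|f(o)|\leq R+2\Delta\}$.
Then $\pi_*\lambda$ and $\pi_*m$ have the same null sets.
Suppose that $o\in gA^-$.
For $f\in gA^+$, the value $(g^{-1}f)(o)$ is within $\Delta$ of $f(o)-|g|$.
By invariance of $m$,
\begin{align*}
\lambda(gA^+)&\leq m\{f:\bigl|f(o)+|g|\bigr|\leq R+3\Delta\},\\
\lambda(guA^+)&\geq m\{f:\pi(f)\subset uA^+,\ \bigl|f(o)+|g|\bigr|\leq R+\Delta\}.
\end{align*}
Every class in $\cB$ lies in a translate of $A^+$, so the classes contained in $uA^+$ form a set of positive measure.
Thus both right-hand sides are comparable to $e^{-\delta|g|}$, and $\lambda$ has dimension $\delta$.
We conclude with Lemma~\ref{lem:dim} and Corollary~\ref{cor:conf}.
\end{proof}

This proves the convergent case of Theorem~\ref{thm:class}.

\subsection{The classification}\label{sec:class}

We now assume that the action is divergent.
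Fix a conformal probability measure $\nu$ and put $\bar\nu=\pi_*\nu$.
We freely discard invariant null subsets of $\cB$.
Note that $\omega>0$, as $G$ contains a non-abelian free subgroup \cite{Sis}.

\paragraph{Heights.}
Define a cocycle $\beta\colon G\times\cB\to\R$ by $g^{-1}_*\bar\nu=e^{-\omega\beta(g,\cdot)}\bar\nu$.
The number $e^{-\omega\beta(g,\xi)}$ is an average of $e^{-\omega c(g^{-1}o)}$ over $c\in\xi$.
Hence $|\beta(g,\xi)-c(g^{-1}o)|\leq\Delta$ for all $c\in\xi$.
As in \cite[Section~6.2]{Cou23}, we use the fact that a bounded cocycle is a coboundary.
Explicitly, for $f\in\cH_\xi$ we set
\begin{equation}\label{eq:height}
\tau(f)=\sup_{g\in G}\left\{f(g^{-1}o)-\beta(g,\xi)\right\}.
\end{equation}
Then $|\tau(f)-f(o)|\leq\Delta$, and $\tau$ is $1$-Lipschitz on $\cH_\xi$ for the uniform distance.
Using the cocycle identity for $\beta$ we get
\[
\tau(f+t)=\tau(f)+t\quad\text{and}\quad\tau(gf)=\tau(f)+\beta(g,\xi).
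\]

\paragraph{Trivialization.}
There is a sequence of Borel maps $\sigma_i\colon\cB\to\Lambda$ whose values at $\xi$ are dense in $\xi$ \cite[Theorem~12.13]{Kec}.
By Proposition~\ref{prop:chain}(4) they are dense for the distance $\|c-c'\|$ as well.
So the isometry class of the compact space $\xi$ is a Borel function with values in the Gromov-Hausdorff space.
This function is $G$-invariant, hence almost surely equal to the class of a fixed space $F$.
By the Jankov-von Neumann theorem \cite[Theorem~18.1]{Kec}, applied in the Polish space of continuous maps $F\to\bar X$, we can choose isometries $\phi_\xi\colon F\to\xi$ measurably.

Let $\Psi_\xi(y,t)$ be the horofunction $f$ above $\phi_\xi(y)$ with $\tau(f)=t$.
Then $\Psi_\xi$ is a homeomorphism, and
\[
\alpha(g,\xi)=\Psi_{g\xi}^{-1}\circ g\circ\Psi_\xi=\left(\phi_{g\xi}^{-1}\circ g\circ\phi_\xi,\ \beta(g,\xi)\right)
\]
is a cocycle with values in $L=\Isom(F)\times\R$.
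By Proposition~\ref{prop:base}, every $m\in\cM$ can be written in an essentially unique way as
\begin{equation}\label{eq:disint}
m=e^{\omega\tau}\int_{\cB}(\Psi_\xi)_*\kappa_\xi\,d\bar\nu(\xi),
\end{equation}
where the $\kappa_\xi$ are Radon measures on $F\times\R$.
Under the action of $g$, the change in the factor $e^{\omega\tau}$ cancels the Radon-Nikodym derivative of $\bar\nu$.
Hence a measure of the form \eqref{eq:disint} is invariant if and only if, almost surely,
\begin{equation}\label{eq:equiv}
\alpha(g,\xi)_*\kappa_\xi=\kappa_{g\xi}\quad\text{for all }g\in G.
\end{equation}

\begin{lemm}\label{lem:mackey}
The cocycle $\alpha$ is cohomologous to a cocycle with values in a closed cocompact subgroup $E\subset L$, for which the skew product action on $\cB\times E$ is ergodic.
\end{lemm}

\begin{proof}
The \emph{Mackey range} of a cocycle is the space of ergodic components of its skew product, with the action of the target group by right translations \cite[Section~4.2]{Zim}.
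We first compute the range of $\beta$.

Take an ergodic $m\in\cM$, for instance a component of the lift of $\nu$.
Let $\kappa'_\xi$ be the projection of $\kappa_\xi$ to $\R$.
By \eqref{eq:equiv}, the translate of $\kappa'_{\pi(f)}$ by $-\tau(f)$ is an invariant function of $f$.
So it is almost surely equal to a fixed measure $\kappa'$.
Let $E_0$ be the closed group of translations preserving $\kappa'$.
For almost every $\xi$, the measure $\kappa'_\xi$ is the translate of $\kappa'$ by $t$, for $\kappa'_\xi$-almost every $t$.
Hence it is a Haar measure on a single coset $t(\xi)+E_0$.
Lemma~\ref{lem:unbounded} shows that $E_0\neq\{0\}$.

The map $\cB\times\R\to\R/E_0$ sending $(\xi,t)$ to $t-t(\xi)$ is invariant.
Its fibers carry the translates of the image of $m$ under $(\pi,\tau)$, which are ergodic.
So the range of $\beta$ is $\R/E_0$.

The range of $\beta$ is the quotient of the range of $\alpha$ by the compact group $\Isom(F)$.
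Therefore the range of $\alpha$ is, up to a null set, a single compact orbit $E\backslash L$.
The map from $\cB\times L$ to $E\backslash L$ is $L$-equivariant, so it has the form $(\xi,l)\mapsto E\,b(\xi)\,l$ for a measurable map $b\colon\cB\to L$.
Its $G$-invariance says that $b(g\xi)\alpha(g,\xi)b(\xi)^{-1}\in E$.
For this new cocycle, all invariant functions on $\cB\times L$ factor through $l\mapsto El$.
This means that $\cB\times E$ is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}, divergent case]
Replace $\Psi_\xi$ by $\Psi_\xi\circ b(\xi)^{-1}$, and keep $\tau$ unchanged.
Then $\alpha$ takes its values in $E$ and Property~(1) holds.
The formula \eqref{eq:disint} and the criterion \eqref{eq:equiv} remain valid in the new coordinates.

Let $m\in\cM$.
The function $(\xi,e)\mapsto e^{-1}_*\kappa_\xi$ on $\cB\times E$ is invariant, hence almost surely equal to a fixed measure $\kappa$.
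As it is continuous in $e$, we find that $\kappa_\xi=\kappa$ almost surely and that $\kappa$ is $E$-invariant.

Conversely, an $E$-invariant Radon measure $\kappa$ satisfies \eqref{eq:equiv}.
Since $E$ is cocompact, $\kappa(F\times I)$ is bounded uniformly over unit intervals $I$.
So the measure \eqref{eq:disint} is Radon.
It is concentrated on $\Lambda$, whose points are radial by Lemma~\ref{lem:min}(1).
This proves Property~(2).

The bijection is linear, so it preserves extremal rays, that is ergodic measures.
The group $E$ is unimodular and acts properly and cocompactly on $F\times\R$.
Hence its ergodic invariant Radon measures are, up to scaling, the images of Haar measure on its orbits.
\end{proof}

\begin{coro}\label{cor:apps}
Suppose that the action is divergent.
\begin{enumerate}[label=(\arabic*)]
\item The conformal measures on $\partial X$ are in linear bijection with the finite measures on $F$ that are invariant under the projection of $E$ to $\Isom(F)$.
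\item The action of $G$ on $(\cB,\bar\nu)$ has type $\mathrm{III}_\lambda$ for some $\lambda\in(0,1]$.
\item If $X$ is a Cayley graph of $G$, then up to scaling only finitely many ergodic invariant Radon measures are carried by the horofunctions that take integer values on vertices.
\end{enumerate}
\end{coro}

\begin{proof}
The lifts of conformal measures correspond to the measures $\kappa$ that are also invariant under $\R$, whence (1).
The flow associated with $\bar\nu$ is $\R/\omega E_0$ with $E_0\neq\{0\}$, whence (2).

For (3), suppose that infinitely many distinct orbits $Ez_i$ correspond to such measures.
Choose the $z_i$ in a compact set.
Integer-valued horofunctions form a closed set, so for almost every $\xi$ all the $\Psi_\xi(z_i)$ are integer-valued.
They are distinct and lie in a set that is compact for the uniform distance.
But a horofunction is determined by its values on vertices, so they are pairwise at least $1$ apart, a contradiction.
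\end{proof}

\section{Convergence of the Patterson construction}

Until Section~\ref{sec:example} the action is assumed to be divergent.

\subsection{The two-sided compactification}

For $g\in G$ let $D_g(x,y)=d(x,gy)-|g|$.
Let $Z$ be the closure of $\{D_g:g\in G\}$ for the topology of uniform convergence on compact subsets of $X\times X$.
It is compact and metrizable.
Its elements vanish at $(o,o)$ and are $1$-Lipschitz in each variable.
The group $G\times G$ acts on $Z$ by
\[
[(a,b)D](x,y)=D(a^{-1}x,b^{-1}y)-D(a^{-1}o,b^{-1}o),
\]
so that $(a,b)D_g=D_{agb^{-1}}$.
A probability measure $\mu$ on $Z$ is \emph{conformal} if
\[
d[(a,b)_*\mu](D)=e^{-\omega D(ao,bo)}\,d\mu(D)\quad\text{for all }a,b\in G.
\]
Our goal is the following statement.

\begin{theo}\label{thm:unique}
There is exactly one conformal probability measure on $Z$.
\end{theo}

For $D\in Z$, the functions $D(\cdot,y)$ and $D(x,\cdot)$ define points of $\bar X$.
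Let $\check\Lambda$ be the Myrberg limit set of the reversed gate, and set
\[
Z_0=\{D\in Z: D(\cdot,o)\in\Lambda,\ D(o,\cdot)\in\check\Lambda\}.
\]
If $D\in Z_0$, then by Proposition~\ref{prop:chain}(3) all the $D(\cdot,y)$ lie in one class $\xi(D)$, and all the $D(x,\cdot)$ lie in one class $\eta(D)$.
So $Z_0$ is invariant, and the map $\Pi=(\xi,\eta)$ is Borel and equivariant.
The images of a conformal measure $\mu$ under $D\mapsto D(\cdot,o)$ and $D\mapsto D(o,\cdot)$ are conformal measures on $\bar X$.
Hence $\mu(Z_0)=1$ by Corollary~\ref{cor:conf}.

Consider the Borel set
\[
\Omega=\{D\in Z_0:\xi(D)\subset A^+,\ \eta(D)\subset A^-\}.
\]
Its translates cover $Z_0$, so $\mu(\Omega)>0$.
Let $D\in(a,b)\Omega$, $x\in X\cap aA^-$ and $y\in X\cap bA^+$.
Applying Lemma~\ref{lem:min} in each variable we get
\begin{equation}\label{eq:min2}
D(x,y)=\min_{x'\in aK,\ y'\in bK}\{d(x,x')+D(x',y')+d(y',y)\}.
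\end{equation}
Thus, for $D,D'\in(a,b)\Omega$ and $Q\subset X\cap aA^-\cap bA^+$,
\begin{equation}\label{eq:lip2}
\|D-D'\|_{Q\times Q}\leq\|D-D'\|_{aK\times bK}\leq2\Delta.
\end{equation}
Let $a$ and $b$ run along chains with limits $\xi$ and $\eta$, for the gate and the reversed gate respectively.
As in Proposition~\ref{prop:chain}, we see that each fiber of $\Pi$ has diameter at most $2\Delta$ and is totally bounded for the distance $\|D-D'\|$.

\subsection{A compact semigroup}

We call \emph{kernel} a function on $K\times K$ that is $1$-Lipschitz in each variable, taken modulo constants.
Kernels form a compact space for the distance $\|k-k'\|$.
The product
\[
(k*k')(x,y)=\min_{z\in K}\{k(x,z)+k'(z,y)\}
\]
is associative and $1$-Lipschitz in each factor.

For $D\in Z$ let $k_D$ be its restriction to $K\times K$, and write $k_g$ for $k_{D_g}$.
If $g,g'\in\Sigma$, then $K\subset gA^-$ and $gg'K\subset gA^+$.
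So every geodesic from $K$ to $gg'K$ meets $gK$, which gives
\[
k_{gg'}=k_g*k_{g'}.
\]
Therefore the closure $\cS$ of $\{k_g:g\in\Sigma\}$ is a compact semigroup.

Let $J$ be the intersection of all non-empty closed two-sided ideals of $\cS$.
A finite intersection of ideals contains their product, so $J$ is non-empty by compactness.
It is a closed ideal, and $J\subset\cS*k*\cS$ for every $k\in\cS$.

\begin{lemm}\label{lem:J}
For every $D\in\Omega$, the kernel $k_D$ belongs to $J$.
\end{lemm}

\begin{proof}
We first show that $k_D\in\cS$.
Write $D=\lim D_{g_n}$, so that $g_no\to D(\cdot,o)$ and $g_n^{-1}o\to D(o,\cdot)$.
In particular $|g_n|\to\infty$.
Lemma~\ref{lem:myr}, applied to both gates, provides $a\succ1$ and $b\prec1$ with $\xi(D)\subset auA^+$ and $\eta(D)\subset bu^{-1}A^-$.

For large $n$ we have $o\in g_nbu^{-1}A^-$, hence $\bar B(ao,R_0)\subset g_nbA^-$ by Lemma~\ref{lem:nest}(1).
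Moreover $g_no$ lies in $auA^+$, and it lies in $g_nbA^+$ because $b\prec1$.
Lemma~\ref{lem:nest}(2) gives $g_nbA^+\subset aA^+\subset A^+$.
Therefore
\[
A^+\cup g_nA^-\supset g_n(bA^+\cup A^-)=\bar X.
\]
So $g_n\in\Sigma$ for large $n$, and $k_D\in\cS$.

Now let $\epsilon>0$ and choose $w\in\Sigma$ with $k_w$ within $\epsilon$ of $J$.
By Lemma~\ref{lem:myr} there is $g\in\Sigma$ with $\xi(D)\subset gwA^+$.
Then $D'=((gw)^{-1},1)D$ lies in $\Omega$, so $k_{D'}\in\cS$.
Lemma~\ref{lem:min} gives $k_D=k_{gw}*k_{D'}=k_g*k_w*k_{D'}$.
As $J$ is an ideal, $k_D$ is within $\epsilon$ of $J$.
\end{proof}

\begin{lemm}\label{lem:support}
Let $\mu$ be conformal and $\epsilon>0$. Then
\[
\inf_{j\in J}\ \mu\{D\in\Omega:\|k_D-j\|<\epsilon\}>0.
\]
\end{lemm}

\begin{proof}
Let $S\subset\cS$ be the support of the image of $\mu|_\Omega$ under $D\mapsto k_D$.
It is non-empty.
If $w,w'\in\Sigma$ and $D\in\Omega$, then $(w,w'^{-1})D$ lies in $\Omega$, and by \eqref{eq:min2} its kernel is $k_w*k_D*k_{w'}$.
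Since $\mu$ is quasi-invariant, we get $k_w*S*k_{w'}\subset S$.
Passing to the closure gives $\cS*S*\cS\subset S$, hence $J\subset S$.
The uniform bound follows from the compactness of $J$.
\end{proof}

\subsection{Uniqueness of the conformal measure}

\begin{prop}\label{prop:close}
Let $\mu$ and $\mu'$ be conformal probability measures on $Z$.
\begin{enumerate}[label=(\arabic*)]
\item The measures $\Pi_*\mu$ and $\Pi_*\mu'$ are equivalent.
\item Let $Y\subset Z_0$ be compact, with $\mu(Y)$ close enough to $1$. For every $\epsilon>0$, the set
\[
Y^\epsilon=\{D'\in Z:\|D-D'\|\leq\epsilon\text{ for some }D\in Y\}
\]
has positive $\mu'$-measure.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cF_n$ and $\check\cF_n$ be given by Lemma~\ref{lem:cover} for the gate and the reversed gate, with a common bound $N$.
For $i=(a,b)\in\cF_n\times\check\cF_n$ put $e_i=e^{-\omega(|a|+|b|)}$ and
\[
V_i=\{D\in Z_0:D(\cdot,o)\in aA^+,\ D(o,\cdot)\in bA^-\},
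\qquad
\Omega_i=(au,bu^{-1})\Omega.
\]
The sets $V_i$ cover $Z_0$.
We have $\Omega_i\subset V_i$, and each point lies in at most $N^2$ of the sets $\Omega_i$.

Let $D\in V_i$.
By Lemma~\ref{lem:min}(1), $D(ao,o)$ and $D(o,bo)$ are within $\Delta$ of $-|a|$ and $-|b|$ respectively.
Since $\|D(ao,\cdot)-D(o,\cdot)\|\leq\Delta$, the number $D(ao,bo)$ is within $3\Delta$ of $-|a|-|b|$.
By conformality there is $C$, independent of $n$ and $i$, such that
\begin{equation}\label{eq:rect}
\mu(V_i)\leq Ce_i,\qquad
\mu(\Omega_i)\geq C^{-1}e_i,\qquad
\mu\left((au,bu^{-1})U\right)\geq C^{-1}e_i\,\mu(U)
\end{equation}
for every Borel set $U\subset\Omega$, and likewise for $\mu'$.

(1) Let $Y\subset Z_0$ be compact.
Let $Y_n$ be the closed set of all $D'\in Z$ for which there is $D\in Y$ such that both $(D-D')(\cdot,o)$ and $(D-D')(o,\cdot)$ have oscillation at most $\Delta$ on $\bar B(o,n)$.
If $V_i$ meets $Y$, then $\Omega_i\subset Y_n$ by Lemma~\ref{lem:min}.
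Hence $\mu(Y)\leq C^2N^2\mu'(Y_n)$.
The sets $Y_n$ decrease to $\Pi^{-1}(\Pi(Y))$.
We conclude by inner regularity and symmetry.

(2) Assume that $\mu(Z\setminus Y)\leq(2C^2N^2)^{-1}$.
By \eqref{eq:rect}, the sum of all the $e_i$ is at least $1/C$, while the indices with $\Omega_i\cap Y=\emptyset$ contribute at most $1/(2C)$.
So the remaining indices contribute at least $1/(2C)$.

For each remaining index $i=(a,b)$ choose $D_i\in\Omega_i\cap Y$.
By Lemma~\ref{lem:J}, the kernel $j_i$ of $(au,bu^{-1})^{-1}D_i$ lies in $J$.
Put
\[
U_i=(au,bu^{-1})\{D\in\Omega:\|k_D-j_i\|<\epsilon\}\subset\Omega_i.
\]
Lemma~\ref{lem:support} and \eqref{eq:rect} give $\mu'(U_i)\geq\rho e_i$, for some $\rho>0$ independent of $n$ and $i$.
By \eqref{eq:lip2}, the set $U_i$ is contained in the closed set
\[
Y_n^\epsilon=\{D'\in Z:\|D-D'\|_{\bar B(o,n)^2}\leq\epsilon\text{ for some }D\in Y\}.
\]
Therefore $\mu'(Y^\epsilon_n)\geq\rho/(2CN^2)$ for all $n$.
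As $Y$ is compact, the sets $Y_n^\epsilon$ decrease to $Y^\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
For $s>\omega$ consider the probability measure
\[
\mu_s=\frac1{\cP(s)}\sum_{g\in G}e^{-s|g|}\delta_{D_g}.
\]
Since $|a^{-1}gb|=|g|+D_g(ao,bo)$, we have $d[(a,b)_*\mu_s]=e^{-sD(ao,bo)}d\mu_s$.
Thus every accumulation point of $\mu_s$, as $s\to\omega$, is conformal.

The conformal probability measures form a compact convex set, whose extreme points are ergodic.
By the Krein-Milman theorem it suffices to prove that two ergodic ones, say $\mu$ and $\mu'$, coincide.

We first correct them so that their Radon-Nikodym cocycles are constant on the fibers of $\Pi$.
Put $\bar\mu=\Pi_*\mu$ and $\mathbf o=(o,o)$.
For $\gamma\in G\times G$ define $\beta(\gamma,\cdot)$ by $\gamma^{-1}_*\bar\mu=e^{-\omega\beta(\gamma,\cdot)}\bar\mu$.
As in \eqref{eq:height}, set
\[
\tau(D)=\sup_{\gamma\in G\times G}\left\{D(\gamma^{-1}\mathbf o)-\beta(\gamma,\Pi(D))\right\}.
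\]
On the whole of $\bar\mu$-almost every fiber we have $|\tau|\leq2\Delta$ and
\[
\tau(\gamma D)=\tau(D)+\beta(\gamma,\Pi(D))-D(\gamma^{-1}\mathbf o).
\]
By Proposition~\ref{prop:close}(1) this also holds $\mu'$-almost everywhere.
It follows that $\gamma^{-1}_*$ multiplies both $e^{-\omega\tau}\mu$ and $e^{-\omega\tau}\mu'$ by the function $e^{-\omega\beta(\gamma,\Pi(\cdot))}$.
So the projections of these two measures have invariant densities with respect to $\bar\mu$, which are constant by ergodicity.
Moreover their conditional probability measures $\kappa_\zeta$ and $\kappa'_\zeta$ on the fibers $\Pi^{-1}(\zeta)$ are equivariant.
It remains to prove that $\kappa_\zeta=\kappa'_\zeta$ almost surely.

Fix $\epsilon>0$, and write $B(D,\epsilon)=\{D'\in Z:\|D-D'\|\leq\epsilon\}$.
The action preserves the distance $\|D-D'\|$.
Hence the functions
\[
D\mapsto\kappa'_{\Pi(D)}(B(D,\epsilon))
\quad\text{and}\quad
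D'\mapsto\kappa_{\Pi(D')}(B(D',\epsilon))
\]
are invariant.
They are thus almost surely constant, for $\mu$ and $\mu'$ respectively.
By Fubini's theorem the two constants are equal, and we call this number $q$.

We claim that $q>0$.
The fibers of $\Pi$ are separable, so $\kappa_{\Pi(D)}(B(D,\epsilon/2))>0$ for $\mu$-almost every $D$.
Choose a compact set $Y$ of such points with $\mu(Y)$ close to $1$.
Every $D'\in Y^{\epsilon/2}$ lies in the same fiber as a point $D\in Y$ with $\|D-D'\|\leq\epsilon/2$, and so satisfies $\kappa_{\Pi(D')}(B(D',\epsilon))>0$.
The claim now follows from Proposition~\ref{prop:close}(2).

Consequently, for almost every $\zeta$, the restriction of $q^{-1}\kappa_\zeta\otimes\kappa'_\zeta$ to $\{\|D-D'\|\leq\epsilon\}$ has marginals $\kappa_\zeta$ and $\kappa'_\zeta$.
Let $\epsilon$ tend to $0$ along a sequence.
As continuous functions on $Z$ are uniformly continuous, we get $\kappa_\zeta=\kappa'_\zeta$.
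So $\mu$ and $\mu'$ are proportional, hence equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By Theorem~\ref{thm:unique} the measures $\mu_s$ converge as $s\to\omega$.
The measure
\[
\frac1{\cP(s)}\sum_{g\in G}e^{-sd(x,gy)}\delta_{gy}
\]
is the image of $e^{-sD(x,y)}d\mu_s(D)$ under the continuous map $Z\to\bar X$ sending $D$ to $D(\cdot,y)$.
Hence it converges to a non-zero measure, and so does its normalization.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}(1)]
Loxodromic elements are contracting, and the action is divergent by Coornaert \cite{Coo}.
The identity of $X$ extends to a continuous map from $\bar X$ onto the Gromov compactification.
So the measures $\nu_s$ converge there by Theorem~\ref{thm:conv}.
Their limit gives no mass to $X$, because $\cP(s)\to\infty$.
\end{proof}

\subsection{A non-proper space}\label{sec:example}

The compactness of $K$ was essential above.
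We end by showing that Theorem~\ref{thm:conv} fails without it.

\begin{proof}[Proof of Corollary~\ref{cor:hyp}(2)]
Let $\mathbf F_2=\langle a,b\rangle$, with word metric $d_0$ and word length $|g|_0$.
Let $\chi(g)=1$ if the reduced word $g$ begins with $a^{\pm1}$, and $\chi(g)=0$ otherwise.
Put $\sigma(t)=\sin(\ln\ln(t+2))$.
Set $\phi(1)=0$ and, for $g\neq1$,
\[
\phi(g)=\frac32+\frac14\,\sigma(|g|_0)\left[\chi(g)+\chi(g^{-1})\right].
\]
The function $\phi$ is symmetric and takes its values in $[1,2]$ away from the identity.
Hence $d(x,y)=d_0(x,y)+\phi(x^{-1}y)$ is a left-invariant distance.

Let $X$ be the injective hull of $(\mathbf F_2,d)$, see Lang \cite[Section~3]{Lan}.
It consists of the functions $f\colon\mathbf F_2\to\R$ such that $f(x)=\sup_y\{d(x,y)-f(y)\}$ for all $x$, with the uniform distance.
It is a geodesic space on which $\mathbf F_2$ acts by isometries.
The map $x\mapsto d(x,\cdot)$ is an equivariant isometric embedding, and the distance from $f$ to $x$ is $f(x)$.
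In particular the action is metrically proper.

We check that it is cobounded.
Given $f\in X$, choose $x,y$ with $f(x)+f(y)\leq d_0(x,y)+3$.
Let $z$ be the vertex of the tree segment $[x,y]$ at distance $\min\{\lfloor f(x)\rfloor,d_0(x,y)\}$ from $x$.
Then $d_0(x,z)\geq f(x)-3$ and $d_0(y,z)\geq f(y)-3$.
Choose $z'$ with $f(z)+f(z')\leq d_0(z,z')+3$.
The vertex $z$ lies on $[x,z']$ or on $[y,z']$, say on the former.
Then
\[
f(z')\geq d_0(x,z)+d_0(z,z')-f(x)\geq d_0(z,z')-3,
\]
and so $f(z)\leq6$.
Thus the action is cobounded.
The geodesic space $X$ is then quasi-isometric to a tree, hence hyperbolic with boundary $\partial\mathbf F_2$.

Take the identity as base point, so that $\omega=\ln3$.
Given $\theta\in[-1,1]$, let $s$ tend to $\omega$ along a sequence for which $\sigma(1/(s-\omega))=\theta$.
Choose $g$ at random with probability proportional to $e^{-s|g|_0}$.
Then $(s-\omega)|g|_0$ converges in law to an exponential variable, so $\sigma(|g|_0)\to\theta$ in probability.
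Moreover the pair $(\chi(g),\chi(g^{-1}))$ becomes uniformly distributed on $\{0,1\}^2$.
The measure $\nu_s$ is obtained by reweighting this law by $e^{-s\phi(g)}$.
Therefore
\[
\nu_s\{\chi=1\}\longrightarrow\frac1{1+3^{\theta/4}}.
\]
The function $\chi$ extends continuously to $\partial\mathbf F_2$, and this limit depends on $\theta$.
Hence the measures $\nu_s$ have uncountably many accumulation points on the Gromov boundary.
\end{proof}

\end{document}
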